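# Complete and sample-optimal characterization of a fragmented spinor Bose–Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Tomography is the most complete diagnostic of a many-body system, but its cost usually grows with the particle number. For a fragmented condensate of spin 1 atoms, it has been performed by rotating the spins and counting the Zeeman populations. Here we determine exactly what such data contain. They fix the total spin distribution, but miss nearly half of the density matrix and can confuse orthogonal states. We prove that a weak quadratic Zeeman kick restores completeness for every atom number. For large samples with total spin at most ℓ, of order ℓ⁶/ε² shots then give the whole state within trace-norm error ε, even with counting noise. This cost does not depend on the atom number and is optimal among single-copy measurements.**

A Bose gas is fragmented when several single-particle states are macroscopically occupied. The standard example is a gas of spin 1 atoms in one spatial mode, whose antiferromagnetic ground state has minimal total spin [1,2]. One-body observables cannot tell this entangled state from a random mixture of ordinary condensates, so its identification requires many-body information. Evrard, Qu, Dalibard and Gerbier prepared a nearby state with $N\approx100$ atoms and estimated its density matrix by maximum likelihood, from about 1100 counts taken after spin rotations [3]. This raises two questions: whether such data determine the state, and how many shots are needed when $N$ grows.

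For a single spin, and hence for bosons in two modes, rotations and counting are known to be sufficient [4]. For more modes, Banchi, Kolthammer and Kim proved completeness using general linear interferometers [5]. Randomized versions of their scheme have rigorous error bars [6], and have been extended to other groups [7]. The variance bound of [6] grows with the degree of the observable, which is of order $N$ for a general many-body observable. In an abstract space of dimension $d$, of order $d^3/\varepsilon^2$ single-copy measurements are necessary and sufficient [8,9]. The random bases used to reach this rate would, however, require many-body control of the condensate.

Here we answer both questions theoretically. We identify the part of the state that rotations miss, and we recover it with one additional single-atom operation. For low-spin states we then reach the optimal rate $d^3/\varepsilon^2$, where $d$ counts only the low-spin levels. We know of no earlier guarantee for this problem that is independent of $N$.

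The states of $N$ spin 1 bosons are spanned by $|S,M\rangle$, with total spin $S=N,N-2,\dots\ge0$ and $|M|\le S$. A shot returns the populations $\boldsymbol n=(N_{+1},N_0,N_{-1})$. We expand the density matrix in multipoles,

$$
\rho=\sum x^{L\mu}_{SS'}\,\mathcal T^{L\mu}_{SS'},\qquad 
\mathcal T^{L\mu}_{SS'}=\sum_{M,M'}(-1)^{S'-M'}\langle S,M;S',-M'|L,\mu\rangle\,|S,M\rangle\langle S',M'| .
\tag{1}
$$

Besides rotations $R$, we consider the kick

$$
\hat W=\exp\!\big[\,i\,\hat a_z^\dagger(\beta_x\hat a_x+\beta_y\hat a_y)+i\,(\beta_x\hat a_x^\dagger+\beta_y\hat a_y^\dagger)\hat a_z\big],\qquad \boldsymbol\beta\in\mathbb R^2 ,
\tag{2}
$$

where $\hat a_j$ annihilates an atom with zero spin projection along the axis $j$. It consists of two short pulses of quadratic Zeeman shift, a tool already used to read out spin-nematic squeezing [10]. All operations are taken as ideal and instantaneous. Proofs are given in the Methods.

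**Result 1.** *The following holds for every $N$.*

*(a) Two states give the same counting statistics after all rotations if and only if they have the same sums $x^{L\mu}_{SS'}+x^{L\mu}_{S'S}$.*

*(b) Fix any $\beta_0>0$. Two states that give the same statistics after all rotations followed by all kicks with $|\boldsymbol\beta|<\beta_0$ are equal.*

The invisible multipoles span a space of dimension $\frac12\big[D^2-\sum_S(2S+1)^2\big]$, with $D=(N+1)(N+2)/2$. For $N=100$ this is 48.7% of the parameters. The blind spot persists at low spin. The orthogonal states

$$
|\pm\rangle=\big(|S,0\rangle\pm i\,|S+2,0\rangle\big)/\sqrt2
\tag{3}
$$

give identical data along every axis, and so does their equal mixture, of entropy $\ln2$. Such coherences are relevant, since an imperfect adiabatic ramp produces superpositions of different $S$ at $M=0$.

Result 1(a) also shows what the rotation protocol of [3] can establish. It determines all blocks of $\rho$ that are diagonal in $S$. These give the singlet fidelity and an upper bound on the entropy, because erasing coherences cannot lower the entropy. The invisible coherences, on the other hand, are constrained only through the positivity of $\rho$.

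We now turn to the number of shots. Let $\mathcal H_\ell$ be the subspace $S\le\ell$, set $\Lambda=\ell+1$, and note that its dimension satisfies $\ell(\ell+1)/2\le d\le\Lambda^2$. In each shot we apply a uniformly random rotation, then a kick, and we count the atoms. The two components of $\boldsymbol\beta$ are independent centered Gaussians of standard deviation $\sigma/(2N+3)$, with a fixed $\sigma\in[7\Lambda,14\Lambda]$.

**Result 2.** *There is a numerical constant $C$ with the following property. Let $N\ge C\Lambda^4$ and let $\rho$ be any state on $\mathcal H_\ell$. After*

$$
\nu\ \ge\ C\,\frac{\Lambda^6}{\varepsilon^2}\,\ln\frac2\eta
\tag{4}
$$

*shots, the estimate $\tilde\rho$ constructed in the Methods obeys $\|\tilde\rho-\rho\|_1\le\varepsilon$ with probability at least $1-\eta$. If $\rho$ has rank $r$, one can replace $\Lambda^6$ by $r\Lambda^4$. Gaussian counting noise of known, fixed variance only multiplies the required number of shots by a constant.*

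The scaling of Eq. (4) with $\ell$ and $\varepsilon$ is optimal. Chen *et al.* proved that, for large $d$ and small $\varepsilon$, tomography of $d$-dimensional states in trace norm needs $\Omega(d^3/\varepsilon^2)$ copies when they are measured one at a time, even with arbitrary adaptive measurements [9]. Here $d^3$ is of order $\ell^6$. Full many-body control of the condensate would therefore gain at most a constant factor. Since partial traces contract the trace norm, the error bar $\varepsilon$ also applies to all $k$-atom density matrices at once.

The mechanism is simple in the rotor picture of the condensate [11]. At low spin, the state is a wave function for a direction $\boldsymbol\Omega$ on the unit sphere. The magnetization measures the angular momentum about $z$, and $N_0/N$ measures $\cos^2\theta$. Counting thus selects a circle of latitude and ignores the momentum across it. The kick imprints a phase that varies along this circle, which resolves the coherence between individual pairs of points. Tomography from the free evolution of a molecular rotor, by comparison, recovers only the blocks of fixed $M$ [12].

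In conclusion, rotations and counting determine about half of the many-body state of a spin 1 condensate, and a weak Zeeman kick supplies the rest. The cost of the reconstruction is then set by the spin excitation rather than by the size of the sample. Our constants are large and not optimized, so Eq. (4) is a scaling law and does not give a practical shot count at $N=100$. For $N<C\Lambda^4$ we prove completeness but not the optimal rate. Closing this gap, and finding the best rate for nearly pure states, are natural next steps.

## Methods

Below, $C$ denotes numerical constants that may change from line to line, and $\|\cdot\|_2$ is the Hilbert–Schmidt norm.

**Oscillator representation.** Following Elliott [13], we view the $N$-atom space as the $N$-th shell of a three-dimensional oscillator, whose orbital angular momentum is $\hat{\boldsymbol S}$. The state $|S,M\rangle$ has a wave function proportional to $r^SL_k^{S+1/2}(r^2)e^{-r^2/2}Y_{SM}(\boldsymbol\Omega)$, with $k=(N-S)/2$. We choose the radial factor positive at large $r$.

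The diagonal radial elements of $r^2$ equal $N+3/2$ by the virial theorem. The Laguerre identity $L_k^\alpha=L_k^{\alpha+2}-2L_{k-1}^{\alpha+2}+L_{k-2}^{\alpha+2}$ and orthogonality give $\sqrt{(N-S)(N+S+3)}$ for the element between $S$ and $S+2$.

For a real symmetric matrix $c$, define

$$
f(\boldsymbol\Omega)=\sum c_{ij}\Omega_i\Omega_j,\qquad 
\hat f=\frac{\sum c_{ij}\hat a_i^\dagger\hat a_j+\frac12{\rm tr}\,c}{N+3/2}.
$$

Within the shell, $(N+3/2)\hat f$ has the same matrix elements as $r^2f$. We identify $|S,M\rangle$ with $Y_{SM}$. Then $\hat f$ is the operator of multiplication by $f$, except that its blocks between $S$ and $S+2$ are multiplied by

$$
\gamma_S=\Big[1-\frac{(S+3/2)^2}{(N+3/2)^2}\Big]^{1/2}.
\tag{5}
$$

In particular, at fixed $M$ the operator $\hat N_0$ is real and tridiagonal in $S$, with nonzero off-diagonal elements. Let $S_M$ be the smallest allowed $S\ge|M|$. The three-term recurrence gives $|S,M\rangle=q_{SM}(\hat N_0)|S_M,M\rangle$, where $q_{SM}$ is a real polynomial of degree exactly $(S-S_M)/2$. For a Fock state of magnetization $M$, it follows that

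$$
\langle\boldsymbol n|S,M\rangle=w(\boldsymbol n)\,q_{SM}(N_0),\qquad w(\boldsymbol n)=\langle \boldsymbol n|S_M,M\rangle\ne0 .
\tag{6}
$$

The factor $w$ cannot vanish, since $|\boldsymbol n\rangle$ would then be orthogonal to its whole sector.

**Invisible multipoles.** Call an operator antisymmetric if its multipoles obey $x^{L\mu}_{SS'}=-x^{L\mu}_{S'S}$, and symmetric if they obey the opposite relation. Rotations act only on $\mu$, so both classes are rotation invariant.

The Clebsch–Gordan symmetries give $\langle S,M;S',-M|L,0\rangle=\langle S',M;S,-M|L,0\rangle$. Since $S-S'$ is even, $\mathcal T^{L0}_{S'S}$ is the transpose of $\mathcal T^{L0}_{SS'}$. By Eq. (6), these two operators have the same diagonal in the Fock basis. Multipoles with $\mu\neq0$ have no diagonal. Antisymmetric operators are therefore invisible after any rotation.

This proves the "if" part of Result 1(a). It also covers Eq. (3), because $|S+2,0\rangle\langle S,0|$ minus its transpose is antisymmetric.

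**Completeness.** Let $\mathcal N_0$ be the space of operators whose Fock diagonal vanishes after every rotation. Let $\mathcal N_1\subset\mathcal N_0$ be the space for which it also vanishes after every rotation followed by a kick with $|\boldsymbol\beta|<\beta_0$. Both are rotation invariant.

Take $X\in\mathcal N_1$. Differentiating with respect to $\beta_x$, $\beta_y$ and the rotation angles about $x$ and $y$ shows that $[\hat a_z^\dagger\hat a_j\pm\hat a_j^\dagger\hat a_z,X]$ has zero diagonal for $j=x,y$. So does $[\hat a_0^\dagger\hat a_{+1},X]$, which is a linear combination of these commutators. With $\boldsymbol\delta=(1,-1,0)$, this says that

$$
J(\boldsymbol n)=\sqrt{(N_{+1}+1)N_0}\;\langle\boldsymbol n+\boldsymbol\delta|X|\boldsymbol n\rangle
$$

satisfies $J(\boldsymbol n)=J(\boldsymbol n-\boldsymbol\delta)$. As $J$ vanishes at $N_0=0$, it vanishes everywhere. Thus, for $\mu=0$ and $\mu=1$,

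$$
X\in\mathcal N_\mu\ \Longrightarrow\ \langle\boldsymbol n+\mu\boldsymbol\delta|X|\boldsymbol n\rangle=0\quad\text{whenever }N_0\ge\mu .
\tag{7}
$$

We show that $\mathcal N_0$ contains no nonzero symmetric operator, and that $\mathcal N_1$ contains no nonzero antisymmetric one. Together with the previous paragraph, this proves Result 1.

Suppose the contrary. By Schur's lemma, $\mathcal N_\mu$ then contains a whole multiplet $Z_{\mu'}=\sum z_{SS'}\mathcal T^{L\mu'}_{SS'}$, where $z\neq0$ is symmetric for $\mu=0$ and antisymmetric for $\mu=1$. Among the pairs with $z_{SS'}\ne0$, maximize first $S+S'$ and then $\min(S,S')$. Call the resulting pair $S_1\ge S_0$. For $\mu=1$ we have $L\ge S_1-S_0\ge2$.

Apply Eq. (7) to $Z_\mu$, with $\boldsymbol n$ of magnetization $S_0$. By Eq. (6), the polynomial in $N_0$

$$
\sum_{S\ge S_0+\mu,\ S'\ge S_0}z_{SS'}\,\langle S,S_0+\mu;S',-S_0|L,\mu\rangle\;q_{S,S_0+\mu}(N_0-\mu)\,q_{S',S_0}(N_0)
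$$

vanishes at $(N-S_0)/2+1-\mu$ distinct points. The term $(S,S')$ has degree $(S+S')/2-S_0-\mu\le(S_1-S_0)/2-\mu$. The polynomial is therefore identically zero.

By the choice of $S_0$, only $(S_1,S_0)$ and $(S_0,S_1)$ can reach the top degree. For $\mu=0$ they contribute equally, and for $\mu=1$ the second is excluded from the sum. Hence

$$
z_{S_1S_0}\,\langle S_1,S_0+\mu;S_0,-S_0|L,\mu\rangle=0 .
$$

An allowed Clebsch–Gordan coefficient with one extremal projection is nonzero, because Racah's formula reduces to a single term. This is a contradiction.

**Rotor measurement.** We now work with functions on the sphere of parity $(-1)^N$, with the usual area measure. Set $\boldsymbol b=(2N+3)\boldsymbol\beta$, whose components have standard deviation $\sigma$, and $\boldsymbol u_\varphi=(\cos\varphi,\sin\varphi)$. The kick is $\hat W=e^{i\hat B}$, with

$$
B=\sin\theta\cos\theta\;\boldsymbol b\cdot\boldsymbol u_\varphi .
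$$

Counting measures $M$ and $\hat t=(\hat N_0+\frac12)/(N+\frac32)$, which is the operator $\hat f$ for $f=\cos^2\theta$.

We first study the ideal rotor, where $\hat W$ and $\hat t$ are replaced by $W=e^{iB}$ and $\cos^2\theta$. For a setting $g=(R,\boldsymbol b)$, the outcome $(M,\theta)$ with $0\le\theta\le\pi/2$ has probability density ${\rm tr}\,\rho E_g(M,\theta)$. Here $E_g$ acts on $\mathcal H_\ell$ and is given by

$$
E_g=\frac{\sin\theta}{\pi}|e\rangle\langle e|,\qquad \langle e|\psi\rangle=\int_0^{2\pi}\! d\varphi\,e^{-iM\varphi}e^{iB}(R\psi)(\theta,\varphi).
\tag{8}
$$

For normalized $\psi\in\mathcal H_\ell$ and $\theta_0\le\pi/2$, we have

$$
\sin\theta_0\int d\varphi\,|\psi(\theta_0,\varphi)|^2\le1+2\|\nabla\psi\|\le2\Lambda .
\tag{9}
$$

To see this, apply the divergence theorem to $|\psi|^2\boldsymbol V$ on the region $\theta\ge\theta_0$, with $\boldsymbol V=\tan(\theta_0/2)\cot(\theta/2)\,\boldsymbol e_\theta$. This field has modulus at most 1 and divergence $-\tan(\theta_0/2)$. Equation (9) and the Cauchy–Schwarz inequality give $\|E_g\|_2\le4\Lambda$.

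Choose a smooth cutoff $0\le\chi(\theta)\le1$, equal to 1 on $[1/(2\sigma),1]$ and supported in $[1/(4\sigma),5/4]$, with $|\chi^{(k)}|\le C\sigma^k$ for $k\le6$. Set $\Phi_g=\chi E_g$. For operators $X$ on $\mathcal H_\ell$, define

$$
\mathcal M(X)=\mathbb E_g\sum_M\int d\theta\;{\rm tr}(XE_g)\,\Phi_g .
$$

**Stability of the rotor measurement.** The central estimate is

$$
{\rm tr}\,X^\dagger\mathcal M(X)=\mathbb E_g\sum_M\int d\theta\,\chi\,|{\rm tr}\,XE_g|^2\ \ge\ \frac{\|X\|_2^2}{192\pi\sigma}.
\tag{10}
$$

Let $X(\boldsymbol\Omega,\boldsymbol\Omega')$ be the kernel of $X$. Let $x(\varphi)$ be the kernel of $RXR^\dagger$ at the two points $(\theta,\varphi\pm\alpha/2)$, whose Euclidean distance is $h=2\sin\theta\sin(\alpha/2)$. Parseval's identity in $M$ gives

$$
\sum_M|{\rm tr}\,XE_g|^2=\frac{2\sin^2\theta}{\pi}\int_{-\pi}^{\pi}\!d\alpha\,|F|^2,\qquad F=\int d\varphi\;x(\varphi)\,e^{\,ih\cos\theta\;\boldsymbol b\cdot\boldsymbol u_{\varphi+\pi/2}} .
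$$

With $s=\sigma h\cos\theta$ and $k_s(\xi)=e^{-s^2(1-\cos\xi)}$, the Gaussian average is

$$
\mathbb E_{\boldsymbol b}|F|^2=\iint k_s(\varphi-\varphi')\,x(\varphi)\overline{x(\varphi')}=\int_{-\pi}^{\pi}\! d\xi\,k_s(\xi)\Big[\|x\|^2-\tfrac12\|x(\cdot+\xi)-x\|^2\Big].
$$

For $s\ge1$, the bounds $2\xi^2/\pi^2\le1-\cos\xi\le\xi^2/2$ give $\int k_s\ge1/s$ and $\int\xi^2k_s\le10/s^3$. Therefore

$$
\mathbb E_{\boldsymbol b}|F|^2\ge\frac1s\Big(\|x\|^2-\frac{5}{s^2}\|\partial_\varphi x\|^2\Big).
$$

Let $A(h)$ and $G(h)$ be the averages of $|X|^2$ and of $|\nabla_{\boldsymbol\Omega}X|^2+|\nabla_{\boldsymbol\Omega'}X|^2$ over all pairs of points at distance $h$. The random rotation makes our pair uniform among these. Both points move at speed $\sin\theta$ when $\varphi$ varies. Hence

$$
\mathbb E_R\|x\|^2=2\pi A,\qquad \mathbb E_R\|\partial_\varphi x\|^2\le4\pi\sin^2\theta\;G .
$$

We keep only the region $2\pi/3\le\alpha\le\pi$ and $h_0\le h\le\sqrt2$, with $h_0=\sqrt3/\sigma$. There we have

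$$
\chi=1,\qquad \cos^2\theta\ge\tfrac13,\qquad 1\le s\le\sigma h,\qquad \frac{\sin^2\theta}{s^2}\le\frac1{\sigma^2}.
$$

Writing $(\cdot)_+$ for the positive part, we obtain

$$
\mathbb E_g|F|^2\ge\frac{2\pi}{\sigma h}\Big(A-\frac{10\,G}{\sigma^2}\Big)_+ .
$$

At fixed $\alpha$ we also have $d\theta\ge dh/2$ and $\sin\theta\ge h/2$. The left side of Eq. (10) is thus at least

$$
\frac{\pi}{6\sigma}\int_{h_0}^{\sqrt2}\Big(A-\frac{10\,G}{\sigma^2}\Big)h\,dh .
\tag{11}
$$

The distance between two uniform points has density $h/2$ on $[0,2]$, and parity exchanges $h<\sqrt2$ with $h>\sqrt2$. Since $-\nabla^2\le\Lambda^2$ on $\mathcal H_\ell$,

$$
16\pi^2\!\int_0^{\sqrt2}\!A\,h\,dh=\|X\|_2^2,\qquad 16\pi^2\!\int_0^{\sqrt2}\!G\,h\,dh\le2\Lambda^2\|X\|_2^2 .
$$

The addition theorem for spherical harmonics gives $|X(\boldsymbol\Omega,\boldsymbol\Omega')|^2\le(d/4\pi)\int|X(\boldsymbol\Omega,\cdot)|^2$. A cap $h<h_0$ has area $\pi h_0^2$. The range $h<h_0$ therefore contributes at most $3\Lambda^2\|X\|_2^2/(2\sigma^2)$ to the first equality.

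Altogether, expression (11) is at least

$$
\frac{\|X\|_2^2}{96\pi\sigma}\Big(1-\frac{43\Lambda^2}{2\sigma^2}\Big).
$$

For $\sigma\ge7\Lambda$ this proves Eq. (10).

**Finite atom number.** For the actual atoms, define $\theta_{\boldsymbol n}$ by $\cos^2\theta_{\boldsymbol n}=(N_0+\frac12)/(N+\frac32)$, and set

$$
\mathcal M_N(X)=\mathbb E_g\sum_{\boldsymbol n}\langle\boldsymbol n|\hat WRXR^\dagger\hat W^\dagger|\boldsymbol n\rangle\;\Phi_g(M,\theta_{\boldsymbol n}).
$$

We prove that

$$
\|(\mathcal M_N-\mathcal M)X\|_2\le C\Lambda^7N^{-2}\,\|X\|_2 .
\tag{12}
$$

*Single operators.* Extend $\hat f$ to all spins of parity $(-1)^N$ by setting $\gamma_S=0$ for $S\ge N$. The physical subspace stays invariant, and $0\le\hat t\le1$ still holds. Equation (5) gives $1-\gamma_S\le3[1+S(S+1)]/N^2$. Treating separately the raising and lowering parts of $\hat f-f$, we get

$$
\|(\hat f-f)\phi\|\le6\,\|f\|_\infty N^{-2}\,\|(1+\hat{\boldsymbol S}^2)\phi\| .
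\tag{13}
$$

Let $K=\sigma+|\boldsymbol b|$, and let $\psi\in\mathcal H_\ell$ be normalized. We have $|\nabla B|\le|\boldsymbol b|$ and $|\nabla^2B|\le3|\boldsymbol b|$, as well as $|\nabla\cos2k\theta|\le2k$ and $|\nabla^2\cos2k\theta|\le8k^2$. The product rule then gives

$$
\big\|(1+\hat{\boldsymbol S}^2)\cos(2k\theta)\,e^{i\tau B}\psi\big\|\le C(K+k)^2,\qquad0\le\tau\le1 .
\tag{14}
$$

Duhamel's formula with Eqs. (13) and (14) yields

$$
\|(\hat W-W)\psi\|\le CK^3/N^2 .
\tag{15}
$$

*Functions of the population.* Put $Q=\cos2\theta$ and $\hat Q=2\hat t-1$. The recurrence for the Chebyshev polynomials $T_j$ and $U_j$ gives, for $j\ge1$,

$$
T_j(\hat Q)-T_j(Q)=U_{j-1}(\hat Q)(\hat Q-Q)+2\sum_{k=1}^{j-1}U_{j-1-k}(\hat Q)\,(\hat Q-Q)\,T_k(Q).
$$

Since $\|U_k(\hat Q)\|\le k+1$ and $T_k(Q)=\cos2k\theta$, Eqs. (13) and (14) imply

$$
\big\|[T_j(\hat Q)-T_j(Q)]W\psi\big\|\le Cj^2(K+j)^2/N^2 .
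\tag{16}
$$

*Smoothness of $\Phi_g$.* Along a meridian, $\partial_\theta$ acts as $i\,\boldsymbol u_{\varphi+\pi/2}\cdot\hat{\boldsymbol S}$. Thus $\partial_\theta^k\psi$ is a combination, with coefficients of modulus at most 1, of $2^k$ functions in $\mathcal H_\ell$ of norm at most $\ell^k$. Applying Eq. (9) to each gives $\|\partial_\theta^ke\|\le CK^k(\Lambda/\sin\theta)^{1/2}$ for $k\le6$. On the support of $\chi$ we also have $|\partial_\theta^k(\chi\sin\theta)|\le C\sigma^k\sin\theta$. Hence

$$
\|\partial_\theta^k\Phi_g\|_2\le C\Lambda K^k,\qquad k\le6 .
$$

Take any $Y$ with $\|Y\|_2=1$. The function ${\rm tr}\,Y^\dagger\Phi_g(M,\theta)$ vanishes near $0$ and $\pi/2$. Six integrations by parts show that it equals $\sum_jy_{Mj}\cos2j\theta$, with

$$
|y_{Mj}|\le C\Lambda\,(1+j/K)^{-6}.
$$

The operator $D_j$ that equals $y_{Mj}$ in the sector $M$ obeys the same bound in operator norm.

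*Conclusion.* For $X=|\psi\rangle\langle\psi'|$ with normalized vectors,

$$
{\rm tr}\,Y^\dagger(\mathcal M_N-\mathcal M)X=\mathbb E_g\sum_j\langle R\psi'|\,\hat W^\dagger D_jT_j(\hat Q)\hat W-W^\dagger D_jT_j(Q)W\,|R\psi\rangle .
$$

By Eqs. (15) and (16), its modulus is at most

$$
\frac{C\Lambda}{N^2}\,\mathbb E_g\sum_j\frac{K^3+j^2(K+j)^2}{(1+j/K)^6}\le\frac{C\Lambda\,\mathbb E_gK^5}{N^2}\le\frac{C\Lambda^6}{N^2}.
$$

The singular value decomposition and $\|X\|_1\le\Lambda\|X\|_2$ give Eq. (12).

**Estimator and number of shots.** For $N\ge C\Lambda^4$, Eqs. (10) and (12) show that $\mathcal M_N$ is invertible, with $\|\mathcal M_N^{-1}\|\le384\pi\sigma$. We follow the usual linear inversion of randomized measurements [14]. To each shot we assign

$$
\hat\rho=\mathcal M_N^{-1}\,\Phi_g(M,\theta_{\boldsymbol n}),\qquad\text{so that}\qquad\mathbb E\hat\rho=\rho,\quad\|\hat\rho\|_2\le C\Lambda^2 .
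\tag{17}
$$

We average over $\nu$ shots, and let $\tilde\rho$ be the density matrix on $\mathcal H_\ell$ closest to this average in Hilbert–Schmidt norm. Projection on a convex set containing $\rho$ cannot increase the error.

The mean error of the average is at most $C\Lambda^2/\sqrt\nu$, and changing one shot changes it by at most $C\Lambda^2/\nu$. McDiarmid's inequality gives, with probability at least $1-\eta$,

$$
\|\tilde\rho-\rho\|_2\le C\Lambda^2\sqrt{\ln(2/\eta)/\nu}.
$$

Equation (4) follows from $\|\cdot\|_1\le\Lambda\|\cdot\|_2$. If $\rho$ has rank $r$, the traceless operator $\rho-\tilde\rho$ has at most $r$ positive eigenvalues. Then $\|\tilde\rho-\rho\|_1\le2\sqrt r\,\|\tilde\rho-\rho\|_2$, which gives the rank-dependent bound.

**Counting noise.** Suppose that each population is read as $v_m=N_m+\xi_m$, with independent centered Gaussian errors of known variance $\Delta^2$. Take a smooth, even, compactly supported function $\zeta$ with $\sum_{k\in\mathbb Z}\zeta(\alpha+2\pi k)=1$, and set

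$$
\kappa(v)=\frac1{2\pi}\int d\alpha\;\zeta(\alpha)\,e^{\Delta^2\alpha^2/2}\,e^{i\alpha v}.
$$

For an integer $p$ we have $\mathbb E\,\kappa(p+\xi)=\delta_{p0}$. Since $\kappa$ decays faster than any power, $C_\Delta=\sup_v\sum_{p\in\mathbb Z}|\kappa(v-p)|$ is finite.

We replace $\hat\rho$ by $\sum_{\boldsymbol n}\hat\rho(\boldsymbol n)\prod_m\kappa(v_m-N_m)$, where the sum runs over the admissible triples. This estimator is unbiased, and its norm bound is larger by at most $C_\Delta^3$. The factor depends on $\Delta$ but not on $N$ or $\ell$. This completes the proof of Result 2.

**Fluctuating atom number and leakage.** Suppose that $N$ fluctuates in $[N_*,2N_*]$, with $N_*\ge C\Lambda^4$. We give $\boldsymbol\beta$ the fixed standard deviation $7\Lambda/(2N_*+3)$, so that $\sigma\in[7\Lambda,14\Lambda]$ for every $N$. Using Eq. (17) with the value of $N$ in each triple then estimates the number-averaged state in the basis $|S,M\rangle$, at the same cost.

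Suppose instead that a weight $p$ lies outside $\mathcal H_\ell$. Then $\rho$ is within $4\sqrt p$ in trace norm of its normalized projection on $\mathcal H_\ell$. By the norm bound in Eq. (17), the final error increases by at most $C\Lambda^3\sqrt p$.

**Implementation of the kick.** Let $\boldsymbol v_\pm=(\boldsymbol e_z\pm\boldsymbol\beta/|\boldsymbol\beta|)/\sqrt2$ and $\boldsymbol w=\boldsymbol v_+\times\boldsymbol v_-$. The populations $\hat N_0^{(\boldsymbol v)}$ along these three orthogonal axes commute and sum to $N$. Up to a global phase,

$$
\hat W=e^{\,i|\boldsymbol\beta|\left(\hat N_0^{(\boldsymbol v_+)}-\hat N_0^{(\boldsymbol v_-)}\right)}=e^{\,2i|\boldsymbol\beta|\hat N_0^{(\boldsymbol v_+)}}\;e^{\,i|\boldsymbol\beta|\hat N_0^{(\boldsymbol w)}} .
$$

Each factor is an evolution under the quadratic Zeeman term $-q\hat N_0$ with $q>0$, placed between two rotations that select the axis and undo the Larmor precession. With $q/h=277\,$Hz as in [3], a phase of $0.1\,$rad builds up in about $60\,\mu$s. This is much shorter than the interaction time $\hbar/U_s\approx8.5\,$ms of that experiment.
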